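\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\D{\mathcal{D}}
\def\ls{\lesssim}
\def\eps{\varepsilon}

\newtheorem{theo}{\textsc{Theorem}}
\newtheorem{lem}[theo]{\textsc{Lemma}}
\newtheorem{propo}[theo]{\textsc{Proposition}}
\newtheorem{coro}[theo]{\textsc{Corollary}}
\numberwithin{equation}{section}

\title{Sharp dimension-free endpoint estimates for Riesz transforms of any order
associated with the Laplacian with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.}
Let $\Delta_v=\Delta+2v\cdot\nabla$ be the Laplacian on $\R^n$ with a constant
drift $v$ along the first axis, and let $d\mu=e^{2\langle v,x\rangle}dx$.
Li and Sj\"ogren found the endpoint estimates near $L^1(\mu)$ for the associated
Riesz transforms of order $k$, with constants depending on $n$. We prove their
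estimates for each transform $\partial^\alpha(-\Delta_v)^{-k/2}$ with a constant
depending on $k$ alone. More generally, for the tensor of all transforms with at
most $q$ derivatives along $v$, we determine the best weak type Orlicz
inequality up to factors depending only on $k$. The case $v=0$ is included.
Products of $k$ classical Riesz transforms are of weak type $(1,1)$ uniformly in
the dimension, whereas the weak type norm of $\nabla^k(-\Delta)^{-k/2}$ has the
exact order $n^{k/2-1}$ for $k\ge2$.

\section{Introduction}

Fix a vector $v\in\R^n$, and choose coordinates so that $v=|v|e_1$. The operator
\[
\Delta_v=\Delta+2v\cdot\nabla
\]
is self-adjoint and nonpositive in $L^2(\mu)$, where
$d\mu(x)=e^{2\langle v,x\rangle}dx$. We allow $v=0$, which gives the ordinary
Laplacian and Lebesgue measure. To a nonzero operator
\begin{equation}\label{D}
D=\sum_{|\alpha|=k}c_\alpha\partial^\alpha
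\end{equation}
with constant coefficients there corresponds the Riesz transform
$R_D=D(-\Delta_v)^{-k/2}$.

Suppose for the moment that $v\ne0$. Then $R_D$ is bounded on $L^p(\mu)$ for
$1<p<\infty$ by a theorem of Lohou\'e and Mustapha \cite{LM04}, and for $k=1$ it
is of weak type $(1,1)$ by \cite{LSW16}. For general $k$ the endpoint was settled
by Li and Sj\"ogren \cite[Theorem 1]{LS21}. If $q$ is the largest $\alpha_1$
occurring in \eqref{D}, their theorem says that
\begin{equation}\label{LS}
\mu\{|R_Df|>\lambda\}\le C\int\frac{|f|}{\lambda}
\Big(1+\ln^+\frac{|f|}{\lambda}\Big)^{(\frac q2-1)^+}d\mu,
\end{equation}
and that for $q\ge3$ the exponent cannot be lowered. The proof uses kernel
estimates, Calder\'on--Zygmund theory and a covering argument, all of which make
$C$ depend on the dimension.

For $v=0$ and $1<p<\infty$, dimension-free bounds for Riesz transforms of any
order go back to \cite{DR85}. At $p=1$, the best bound for the first-order
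transforms was for a long time Janakiraman's $C\ln n$ \cite{J04}. Recently,
Ouyang, Spector and Stockdale \cite{OSS26} obtained an absolute constant for
$\nabla(-\Delta)^{-1/2}$ by means of an obstacle problem. Their theorem was
extended to $\nabla(-\Delta_v)^{-1/2}$ by Mukherjee \cite{M26}, and to complete
manifolds in \cite{CJLL26}. The method also covers order two. See \cite{CCLZ26}
for the Gaussian measure, and Ba\~nuelos, Hormozi and Volberg \cite{BHV26}, whose
general principle applies to $\nabla^2(-\Delta_v)^{-1}$.

These arguments stop at order two, because $(-\Delta_v)^{k/2}$ does not generate
a positive semigroup when $k>2$. By composing transforms of orders one and two,
one gets a dimension-free inequality like \eqref{LS} with the exponent
$\lceil k/2\rceil-1$. For $k\ge3$, this exponent is the right one only when $k$
is even and $q=k$. We know of no earlier dimension-free weak type $(1,1)$ estimate
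for the transforms $\partial^\alpha(-\Delta_v)^{-k/2}$ with $k\ge3$, even when
$v=0$.

We treat all orders, and we consider whole tensors of Riesz transforms. Let $V$
be a linear subspace of $\R^n$ orthogonal to $v$, let $\nabla_V$ be the gradient
along $V$, and put $d=\max(1,\dim V)$. For integers $k\ge1$ and $0\le q\le k$,
with $V\neq\{0\}$ if $q<k$, define
\[
R_{k,q}=\nabla^q\,\nabla_V^{k-q}\,(-\Delta_v)^{-\frac k2}.
\]
Tensors are given the Hilbert--Schmidt norm. Further, let
\[
a=\Big(\frac q2-1\Big)^+,\qquad b=\Big(\frac k2-1\Big)^+-a,\qquad
\ell(s)=1+\ln^+s .
\]
Our main result is as follows.

\begin{theo}\label{main}
There is a constant $C(k)$, independent of $n$, $v$ and $V$, such that
\begin{equation}\label{mainineq}
\mu\{|R_{k,q}f|>\lambda\}\le C(k)\int\frac{|f|}{\lambda}\;
\ell\Big(\frac{|f|}{\lambda}\Big)^{a}\,
\min\Big\{\ell\Big(\frac{|f|}{\lambda}\Big),\,d\Big\}^{b}\,d\mu
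\end{equation}
for all $\lambda>0$ and all $f$ for which the integral is finite.
\end{theo}

This inequality is sharp in the size of $|f|/\lambda$ and in $d$ simultaneously.
To state this, we let $W(L)$ be the least constant such that
\[
\lambda\,\mu\{|R_{k,q}f|>\lambda\}\le W(L)\,\|f\|_{L^1(\mu)}
\qquad\text{whenever}\quad \|f\|_\infty\le e^L\lambda .
\]

\begin{theo}\label{sharp}
Let $k\ge2$. Assume that $v\ne0$, or else that $v=0$, $V=\R^n$ and $q=0$. There
are positive constants $c$, $C$ and $L_0$, depending only on $k$, such that
\[
c\,L^a\min\{L,d\}^b\le W(L)\le C\,L^a\min\{L,d\}^b,\qquad L\ge L_0 .
\]
\end{theo}

We single out some special cases. Part (a) contains the estimate \eqref{LS} of
\cite{LS21}, which is not used in our proofs.

\begin{coro}\label{cor}
{\bf (a)} If $\sum|c_\alpha|^2=1$ and $D$ involves at most $d$ of the variables
$x_2,\dots,x_n$, where $d\ge1$, then \eqref{LS} holds with $C=C(k)\,d^{\,b}$. In
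particular, it holds for $D=\partial^\alpha$ with a constant depending only
on $k$.

{\bf (b)} The full tensor $\nabla^k(-\Delta_v)^{-k/2}$ satisfies \eqref{LS} with
$q=k$ and a constant depending only on $k$.

{\bf (c)} Every product of $k$ classical Riesz transforms
$\partial_j(-\Delta)^{-1/2}$ has weak type $(1,1)$ norm at most $C(k)$. For
$k\ge2$, the weak type $(1,1)$ norm of $\nabla^k(-\Delta)^{-k/2}$ lies between
$c(k)\,n^{k/2-1}$ and $C(k)\,n^{k/2-1}$.
\end{coro}

The idea of the proof is to solve an obstacle problem at each scale $t$, for a
smoothed version of $f$. This takes care of two derivatives. Thanks to the
smoothing, the set where the solution is positive can be enlarged by about
$\sqrt{t/L}$ in all directions and by $\sqrt{t/d}$ along $V$, for all $t$ at
once, without losing control of its measure. The other $k-2$ derivatives are put
on kernels with supports of these sizes, and each of them then costs a factor
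$\sqrt L$ or $\sqrt d$.

Several ingredients are borrowed. Lemma \ref{obst} is the decomposition of
Br\'ezis and Strauss \cite{BS73} in the form given in \cite{BHV26}, and its use
for Riesz transforms originates in \cite{OSS26}. Reproducing formulas with
compactly supported kernels are a standard tool in the theory of tent spaces
\cite{CMS85}, and we get such kernels from finite propagation speed, as in
\cite{CGT82}. The energy estimate \eqref{energy} is modelled on the proof of the
weak type of the martingale square function \cite{B73}; see \cite{LLL26} for a
related argument with the Poisson semigroup. The inequalities \eqref{harn1} and
\eqref{harn2} are elementary relatives of Wang's dimension-free Harnack
inequality \cite{W97}.

Section \ref{sec2} deals with the obstacle problem. The decomposition at all
scales is constructed in Section \ref{sec3} and applied there to bounded
functions. Theorem \ref{main} is proved in Section \ref{sec4}, and Theorem
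\ref{sharp} and Corollary \ref{cor} in Section \ref{sec5}.

\subsection{Notation and simple facts}

The spaces $L^p$ and the norms $\|\cdot\|_p$ are taken with respect to $\mu$.
Constants $C$, and those implicit in $\ls$ and $\sim$, depend only on $k$.
Relations between functions or sets are understood up to null sets. We write
\[
A=-\Delta_v,\qquad B=-\Delta_V,\qquad J_t=(1+tA)^{-1},\qquad m=k-q,
\]
where $\Delta_V$ is the Laplacian along $V$. The orthogonal projection onto $V$
is called $\Pi$, and $\D(\cdot)$ denotes the domain of an operator in $L^2$.

Multiplication by $e^{\langle v,x\rangle}$ followed by the Fourier transform is a
unitary map of $L^2$ onto $L^2(d\xi)$. It turns $\nabla$, $\nabla_V$, $A$ and $B$
into multiplication by the symbols
\[
i\xi-v,\qquad i\Pi\xi,\qquad |\xi|^2+|v|^2=|i\xi-v|^2,\qquad|\Pi\xi|^2 .
\]
Hence these operators commute with each other and with translations, and
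$R_{k,q}$ is a contraction on $L^2$. Also,
\begin{equation}\label{mono}
|R_{k,q}f|\le|R_{k,q'}f|\quad\text{pointwise, if } q\le q'\le k .
\end{equation}
For $j=1,2$, we have $\D(A^{j/2})=e^{-\langle v,x\rangle}H^j(\R^n)$, a
translation invariant space. The gradient of a Sobolev function vanishes a.e.\ on
the zero set of the function \cite[Lemma 7.7]{GT}. Using this once or twice, we
get
\begin{equation}\label{local}
\begin{aligned}
\nabla u&=0 &&\text{on }\{u=0\},\quad\text{if }u\in\D(A^{1/2}),\\
\nabla^2u&=0,\quad Au=0 &&\text{on }\{u=0\},\quad\text{if }u\in\D(A).
\end{aligned}
\end{equation}

Let $Z$ be a standard Gaussian vector in $\R^n$. For $\theta\in\R^n$,
\begin{equation}\label{shift}
\E\,F(Z+\theta)=\E\big[F(Z)\,e^{\langle\theta,Z\rangle-|\theta|^2/2}\big].
\end{equation}
We fix $\eps=1/(40d)$ and put $Q_t=e^{-t(A-\eps B)}$. Then
\begin{equation}\label{Q}
Q_tF(x)=\E\,F\big(x+2tv+\sqrt{2t}\,(I-\eps\Pi)^{1/2}Z\big).
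\end{equation}
The same formula with $\eps=0$ gives $e^{-tA}$, and
$e^{-tB}F(x)=\E\,F(x+\sqrt{2t}\,\Pi Z)$. These operators are Markov, by which we
mean that they preserve positivity and $\mu$-integrals and are contractions on
each $L^p$. So are all averages of them, such as $e^{-t\sqrt A}$ and
$J_t=\int_0^\infty e^{-r}e^{-rtA}\,dr$. Comparing Gaussian densities, we see that
\begin{equation}\label{QP}
Q_tF\le(1-\eps)^{-d/2}\,e^{-tA}F\le2\,e^{-tA}F,\qquad F\ge0 .
\end{equation}
Finally, Stein's maximal theorem for symmetric diffusion semigroups
\cite[Chapter III]{St70} gives
\begin{equation}\label{stein}
\big\|\sup_{s>0}|e^{-sB}F|\,\big\|_2\le C\|F\|_2
\end{equation}
with an absolute constant.

\section{Estimates for an obstacle problem}\label{sec2}

We prove two propositions. The first one is known \cite{OSS26,M26,BHV26}, and
its short proof is included for completeness.

\begin{propo}\label{low}
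Let $k\in\{1,2\}$, and let $F\in L^1\cap L^2$ take values in a
finite-dimensional Hilbert space. Then, with an absolute constant $C$,
\[
\mu\{|\nabla^kA^{-k/2}F|>\lambda\}\le C\,\|F\|_1/\lambda,\qquad\lambda>0 .
\]
\end{propo}

The second one provides an exceptional set that serves for all scales.

\begin{propo}\label{oneset}
Let $0\le f\in L^1\cap L^2$ and $\lambda>0$. There is a Borel set $\Omega$ with
$\mu(\Omega)\le\|f\|_1/\lambda$ and the following property. For each $t>0$, some
nonnegative $w_t\in\D(A)$ vanishes outside $\Omega$ and satisfies
\begin{equation}\label{super}
J_tf\le3\lambda+(A+t^{-1})\,w_t .
\end{equation}
\end{propo}

Both rest on the next lemma.

\begin{lem}\label{obst}
Let $\Lambda$ be $A$ or $A^{1/2}$, let $0\le h\in L^1\cap L^2$ and $t,\lambda>0$.

(a) There exist $u\in\D(\Lambda)$ and $g$ such that
\[
h=g+(\Lambda+t^{-1})u,\qquad u\ge0,\qquad0\le g\le\lambda,\qquad
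g=\lambda\ \text{ on }\{u>0\},
\]
and $\|g\|_1\le\|h\|_1$. In particular, $\mu\{u>0\}\le\|h\|_1/\lambda$ and
$\|g\|_2^2\le\lambda\|h\|_1$.

(b) Let $\Lambda=A$. Then $g\ge\min(h,\lambda)$. Moreover, $u\le w$ for every
nonnegative $w\in\D(A)$ such that $h\le\lambda+(A+t^{-1})w$.
\end{lem}

\noindent{\bf Proof.} (a) For $\delta>0$, the map
\[
u\mapsto(\Lambda+t^{-1}+\delta^{-1})^{-1}\big(h+(u/\delta-\lambda)^+\big)
\]
is a strict contraction of the cone of nonnegative functions in $L^1\cap L^2$.
Its fixed point satisfies $u_\delta=(\Lambda+t^{-1})^{-1}(h-g_\delta)$, where
$g_\delta=\min(u_\delta/\delta,\lambda)$. Integration gives
$t\int(h-g_\delta)\,d\mu=\int u_\delta\,d\mu\ge0$. Thus
$\|g_\delta\|_1\le\|h\|_1$, and the $g_\delta$ are bounded in $L^2$. Along a
sequence $\delta\to0$ they converge weakly to some $g$ with $0\le g\le\lambda$
and $\|g\|_1\le\|h\|_1$. Then $u_\delta$ tends to
$u=(\Lambda+t^{-1})^{-1}(h-g)$ weakly in $\D(\Lambda)$, hence strongly in
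$L^2_{\rm loc}$ by Rellich's theorem. So $u\ge0$. Since
$0\le u_\delta(\lambda-g_\delta)\le\delta\lambda^2$, the nonnegative function
$u(\lambda-g)$ has integral $0$ over every ball, and thus vanishes.

(b) By \eqref{local}, $g=h$ on $\{u=0\}$, which gives the first claim. For the
second, observe that $(A+t^{-1})(u-w)\le\lambda-g=0$ on $\{u>w\}$. We multiply by
$(u-w)^+$ and integrate, getting
$\|\nabla(u-w)^+\|_2^2+t^{-1}\|(u-w)^+\|_2^2\le0$.
\hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{low}.}
Write $T=\nabla^kA^{-k/2}$. The operators $T_t=\nabla^k(A^{k/2}+t^{-1})^{-1}$ are
contractions on $L^2$ and tend strongly to $T$ as $t\to\infty$. For a scalar
$F\ge0$, Lemma \ref{obst}~(a) gives $T_tF=T_tg+\nabla^ku$. By \eqref{local},
\[
\mu\{|T_tF|>\lambda\}\le\mu\{u>0\}+\lambda^{-2}\|g\|_2^2\le2\|F\|_1/\lambda .
\]
Letting $t\to\infty$, we get the result for $F\ge0$, and so for all scalar $F$.

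For $F=(F_i)$, take independent random signs $\sigma_i$ and put
$F_\sigma=\sum\sigma_iF_i$. The set $E=\{|TF|>\lambda\}$ has finite measure. The
Khintchine--Kahane and Kolmogorov inequalities give
\[
\lambda^{\frac12}\mu(E)\le C\,\E\int_E|TF_\sigma|^{\frac12}\,d\mu
\le C\mu(E)^{\frac12}\,\E\|F_\sigma\|_1^{\frac12}
\le C\mu(E)^{\frac12}\|F\|_1^{\frac12},
\]
and the proposition follows. \hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{oneset}.}
For each $t>0$, write $f=\tilde g_t+(A+t^{-1})\tilde u_t$ as in Lemma
\ref{obst}. If $s>t$, then $f\le\lambda+(A+t^{-1})\tilde u_s$, so
$\tilde u_t\le\tilde u_s$ by part (b). The sets $\{\tilde u_j>0\}$,
$j=1,2,\dots$, therefore increase to a set $\Omega$ of measure at most
$\|f\|_1/\lambda$, and $w_t=2(\tilde u_{2t}-\tilde u_t)$ is nonnegative and
vanishes outside $\Omega$. The equations for $\tilde u_{2t}$ and $\tilde u_t$
give
\[
(A+t^{-1})w_t=2(\tilde g_t-\tilde g_{2t})+\tilde u_{2t}/t
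\ge-2\lambda+\tilde u_t/t .
\]
Since $J_tf=J_t\tilde g_t+\tilde u_t/t\le\lambda+\tilde u_t/t$, we obtain
\eqref{super}. \hfill$\Box$

\section{Estimates for bounded functions}\label{sec3}

Throughout this section, $\lambda>0$, $L\ge1$ and
\begin{equation}\label{bdd}
f\in L^1,\qquad0\le f\le e^L\lambda .
\end{equation}
The smoothed versions of $f$ will be
\[
U_t=Q_t\,\varphi(tA)f,\quad t>0,\qquad\text{where}\quad
\varphi(s)=\prod_{i=0}^\infty(1+2^{-i}s)^{-1}.
\]

\begin{propo}\label{scales}
One can write $U_t=G_t+u_t/t$, where $u_t\ge0$ and $G_t,u_t\in\D(A)$ depend
measurably on $t$, in such a way that the following holds. First,
\begin{equation}\label{energy}
\int_0^\infty\|tAG_t\|_2^2\,\frac{dt}t\ls\lambda\|f\|_1 .
\end{equation}
Second, for each $\rho>0$ there is a set $\Omega_\rho$ with
$\mu(\Omega_\rho)\ls e^{\rho^2/10}\|f\|_1/\lambda$ such that
\begin{equation}\label{enlarge}
\{u_t>0\}+z+z'\subset\Omega_\rho
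\end{equation}
for all $t>0$, all $z\in\R^n$ with $|z|\le\sqrt{t/(2L)}$ and all $z'\in V$ with
$|z'|\le\rho\sqrt{\eps t}$.
\end{propo}

\begin{propo}\label{bounded}
(a) Let $k\ge3$ and $q\ge2$. There exist a set $E$ and a tensor field
$\Phi\in L^2$ with
\[
\mu(E)\ls\|f\|_1/\lambda,\qquad\|\Phi\|_2^2\ls L^{2a}d^{2b}\,\lambda\|f\|_1,
\]
such that outside $E$
\begin{equation}\label{two}
R_{k-2,q-2}f=\Phi\qquad\text{and}\qquad R_{k,q}f=\nabla^2A^{-1}\Phi .
\end{equation}
(b) For all $k\ge1$ and $0\le q\le k$, there is a set $E$ with
\[
\mu(E)\ls\|f\|_1/\lambda,\qquad
\int_{\R^n\setminus E}|R_{k,q}f|^2\,d\mu\ls L^{2a}d^{2b}\,\lambda\|f\|_1 .
\]
\end{propo}

To prepare for the proofs, we introduce $h_t=Q_t\,\varphi(tA/2)f$. Because
$(1+s)\varphi(s)=\varphi(s/2)$, we have
\begin{equation}\label{chain}
U_t=J_th_t\qquad\text{and}\qquad h_{2t}=Q_tU_t .
\end{equation}

\begin{lem}\label{harnack}
One has $h_t\ge0$ and $\|h_t\|_1=\|f\|_1$. If $|z|\le\sqrt{t/(2L)}$ and
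$|y|\le\sqrt t$, then
\[
h_t(x)\le\lambda+4e^3\big(J_tf(x+z+y)+J_tf(x+z-y)\big).
\]
\end{lem}

\noindent{\bf Proof.}
Let $Y_1,Y_2,\dots$ be independent exponential random variables of mean $1$, and
put $Y=\sum_{i\ge1}2^{-i}Y_i=Y_1/2+Y'$. Then $\varphi(tA/2)=\E\,e^{-tYA}$ is a
Markov operator, which gives the first two assertions. We have
$\E\,e^{Y'}=\prod_{i\ge2}(1-2^{-i})^{-1}\le2$. The density of $1+Y$ at $r>0$ is
therefore
\[
\E\big[2e^{-2(r-1-Y')};\ Y'<r-1\big]\le2e^{1-r}\,\E\,e^{Y'}\le4e\cdot e^{-r}.
\]
Together with \eqref{QP}, this shows that
\begin{equation}\label{hJ}
h_t\le2\,\E\,e^{-t(1+Y)A}f\le8e\,J_tf .
\end{equation}

Fix $x$ and $t$. By \eqref{Q} and \eqref{bdd}, $h_t(x)=\E\,F(Z)$ for a function
$F$ with $0\le F\le e^L\lambda$. For any $z\in\R^n$, \eqref{shift} gives
\[
h_t(x+z)=\E\big[F(Z)\,e^{\langle\theta,Z\rangle-|\theta|^2/2}\big],\qquad
\theta=(2t)^{-\frac12}(I-\eps\Pi)^{-\frac12}z,
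\]
and here $|\theta|^2\le|z|^2/t$. If $|z|^2\le t/(2L)$, the event
$\langle\theta,Z\rangle<-1$ has probability at most $e^{-L}$. Outside this event,
the exponential factor is at least $e^{-3/2}$. Thus
\begin{equation}\label{harn1}
h_t(x)\le\lambda+e^{3/2}\,h_t(x+z).
\end{equation}
Next, we use the same formula with $\pm y$ instead of $z$ and take the mean.
Since $\cosh\ge1$ and $|y|^2\le t$, we get
\begin{equation}\label{harn2}
h_t(x)\le\tfrac12\,e^{1/2}\big(h_t(x+y)+h_t(x-y)\big).
\end{equation}
The lemma follows from \eqref{harn1}, then \eqref{harn2} at the point $x+z$, and
finally \eqref{hJ}. \hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{scales}.}
We apply Lemma \ref{obst} to $h_t$, with $\Lambda=A$ and at the level
$\lambda_0=500\lambda$, and write
\[
h_t=g_t+(A+t^{-1})u_t,\qquad G_t=J_tg_t .
\]
Then $U_t=G_t+u_t/t$ by \eqref{chain}.

To verify measurability, subtract the equations for $t$ and $s$ and take the
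inner product with $u_t-u_s$. Since $(g_t-g_s)(u_t-u_s)\ge0$, this leads to
\[
\|u_t-u_s\|_2\le t\,\|h_t-h_s\|_2+|t/s-1|\,\|u_s\|_2 .
\]
So $t\mapsto u_t$ is continuous in $L^2$, and $Au_t=\lim_{r\to0}AJ_ru_t$ is
measurable. The same then holds for $G_t=U_t-u_t/t$.

For \eqref{energy}, consider the functional
\[
\mathcal E(g)=\int g\,(2\lambda_0-g)\,d\mu=2\lambda_0\|g\|_1-\|g\|_2^2,
\qquad g\in L^1,\quad0\le g\le\lambda_0 .
\]
It is increasing in $g$, and it does not decrease when a Markov operator is
applied to $g$. We have $0\le G_t\le\min(U_t,\lambda_0)$. Hence \eqref{chain}
and Lemma \ref{obst}~(b) imply
\[
Q_tG_t\le\min(h_{2t},\lambda_0)\le g_{2t}.
\]
Further, $\|g_t\|_1=\|G_t\|_1$ and
$\|g_t\|_2^2=\|(1+tA)G_t\|_2^2\ge\|G_t\|_2^2+\|tAG_t\|_2^2$. We conclude that
\[
\mathcal E(g_{2t})\ge\mathcal E(Q_tG_t)\ge\mathcal E(G_t)
\ge\mathcal E(g_t)+\|tAG_t\|_2^2 .
\]
As $0\le\mathcal E(g_t)\le2\lambda_0\|f\|_1$ for all $t$, telescoping gives
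\[
\sum_{i\in\mathbb Z}\|2^it\,AG_{2^it}\|_2^2\le2\lambda_0\|f\|_1 .
\]
Integration over $1<t<2$ with respect to $dt/t$ proves \eqref{energy}.

It remains to construct $\Omega_\rho$. Take $\Omega$ and $w_t$ from Proposition
\ref{oneset}, at the level $\lambda$. With $z$ and $y$ as in Lemma
\ref{harnack}, let
\[
w(x)=4e^3\big(w_t(x+z+y)+w_t(x+z-y)\big).
\]
That lemma and \eqref{super} give
\[
h_t\le(1+24e^3)\lambda+(A+t^{-1})w\le\lambda_0+(A+t^{-1})w .
\]
So $u_t\le w$ by Lemma \ref{obst}~(b), and consequently
\[
\chi_{\{u_t>0\}}(x)\le\chi_\Omega(x+z+y)+\chi_\Omega(x+z-y)
\qquad\text{for a.e. }x .
\]
Put $s=t/(4d)$, and let $y$ be the random vector $\sqrt{2s}\,\Pi Z$. Then
$\E|y|^2\le t/2$, so $|y|\le\sqrt t$ with probability at least $1/2$. Taking
expectations and using Fubini's theorem, we find that
\[
e^{-sB}\chi_\Omega\ge1/4\qquad\text{a.e. on }\{u_t>0\}+z .
\]
For $z'\in V$, \eqref{shift} and the Cauchy--Schwarz inequality yield
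\[
\big(e^{-sB}\chi_\Omega(x)\big)^2\le e^{|z'|^2/(2s)}\,e^{-sB}\chi_\Omega(x+z'),
\]
and $|z'|^2/(2s)\le\rho^2/20$ if $|z'|\le\rho\sqrt{\eps t}$. Thus \eqref{enlarge}
holds with
\[
\Omega_\rho=\Big\{\sup_{s>0}e^{-sB}\chi_\Omega\ge\tfrac1{16}\,e^{-\rho^2/20}\Big\}.
\]
By \eqref{stein}, $\mu(\Omega_\rho)\ls e^{\rho^2/10}\mu(\Omega)$, and the
proposition is proved. \hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{bounded}.}
(a) In this case, $2a=q-2$ and $2b=m$. We say that an even Schwartz function
$\Psi$ on $\R$ has type $r$ if its Fourier transform is supported in $[-r,r]$.
Then $\Psi(\sqrt{sA})$ is convolution with a smooth function supported in
$\{|z|\le r\sqrt s\}$. Indeed, this holds with $-\Delta+|v|^2$ instead of $A$ by
finite propagation speed for the Klein--Gordon equation, and passing to $A$ only
multiplies the kernel by $e^{-\langle v,z\rangle}$. In the same way,
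$\Psi(\sqrt{sB})$ is a convolution along $V$ whose kernel is supported in
$\{z'\in V:|z'|\le r\sqrt s\}$.

Fix a function $\Psi\ge0$ of type $1/2$ with $\Psi(0)=1$. Uniformly in $L\ge1$,
\[
c_L:=\int_0^\infty s^{\frac k2}\,\Psi\big(\sqrt{s/L}\big)\,e^{-s}\varphi(s)\,
\frac{ds}s\sim1 .
\]
Next, take a smooth partition of unity $1=\sum_{j\ge1}\eta_j$ on $\R$. Here
$\eta_j$ is even and supported in $\{j-2\le|\tau|\le j\}$, and each derivative of
$\eta_j$ is bounded uniformly in $j$. Then $e^{-s^2}=\sum_j\Gamma_j(s)$, where
\[
\Gamma_j(s)=\frac1{2\sqrt\pi}\int_\R\eta_j(\tau)\,e^{-\tau^2/4}\,e^{is\tau}\,d\tau
\]
has type $j$. Integration by parts shows that
$|\Gamma_j(s)|\ls e^{-j^2/5}(1+|s|)^{-k}$. We define
\[
K_{j,t}=c_L^{-1}\,t^{\frac{k-2}2}\,\nabla^{q-2}\,\nabla_V^m\,
\Psi\big(\sqrt{tA/L}\big)\,\Gamma_j\big(\sqrt{\eps tB}\big).
\]
This is a convolution operator, and its kernel is supported in the set
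\begin{equation}\label{supp}
\big\{z+z':\ |z|\le\sqrt{t/(2L)},\ \ z'\in V,\ \ |z'|\le j\sqrt{\eps t}\,\big\}.
\end{equation}

With $\alpha=|\xi|^2+|v|^2$ and $\beta=|\Pi\xi|^2$, the squared norm of the
symbol of $K_{j,t}$ is
\[
c_L^{-2}\,\Big[(t\alpha)^{q-2}\,\Psi\big(\sqrt{t\alpha/L}\big)^2\Big]\,
\Big[(t\beta)^m\,\Gamma_j\big(\sqrt{\eps t\beta}\big)^2\Big].
\]
The two brackets are bounded by $CL^{q-2}$ and $Cd^me^{-2j^2/5}$, respectively.
The same bound holds for the integral with respect to $dt/t$ of the first bracket
if $q>2$, and of the second if $m>0$. One of these cases occurs, since $k\ge3$.
The Cauchy--Schwarz inequality in $t$ and Plancherel's theorem now give
\begin{equation}\label{synth}
\Big\|\int_0^\infty K_{j,t}F_t\,\frac{dt}t\Big\|_2^2
\ls e^{-2j^2/5}\,L^{q-2}d^m\int_0^\infty\|F_t\|_2^2\,\frac{dt}t
\end{equation}
whenever the right-hand side is finite. The integral on the left is the limit in
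$L^2$ of the integrals over compact subintervals of $(0,\infty)$.

Since $A-\eps B\ge A/2$, the family $F_t=tAU_t$ is admissible in \eqref{synth}.
Moreover, $e^{-\eps tB}U_t=e^{-tA}\varphi(tA)f$. Comparing symbols, we see from
the definition of $c_L$ that
\begin{equation}\label{repr}
R_{k-2,q-2}f=\sum_{j\ge1}\int_0^\infty K_{j,t}\,(tAU_t)\,\frac{dt}t .
\end{equation}

For the $j$th term, we apply Proposition \ref{scales} with $\lambda$ replaced by
$e^{j^2/5}\lambda$, which preserves \eqref{bdd}, and with $\rho=j$. This produces
a decomposition $U_t=G_t^j+u_t^j/t$ and a set $\Omega^j$ with
$\mu(\Omega^j)\ls e^{-j^2/10}\|f\|_1/\lambda$. Let
\[
E=\bigcup_{j\ge1}\Omega^j,\qquad
\Phi=\sum_{j\ge1}\int_0^\infty K_{j,t}\,(tAG_t^j)\,\frac{dt}t .
\]
By \eqref{synth} and \eqref{energy}, the $j$th term of $\Phi$ has $L^2$ norm at
most $Ce^{-j^2/10}(L^{q-2}d^m\lambda\|f\|_1)^{1/2}$. So $E$ and $\Phi$ satisfy
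the required bounds.

From \eqref{repr} and the identity $R_{k,q}=\nabla^2A^{-1}R_{k-2,q-2}$, we obtain
\begin{align*}
R_{k-2,q-2}f-\Phi&=\sum_{j\ge1}\int_0^\infty K_{j,t}\,Au_t^j\,\frac{dt}t,\\
R_{k,q}f-\nabla^2A^{-1}\Phi&=\sum_{j\ge1}\int_0^\infty K_{j,t}\,\nabla^2u_t^j\,\frac{dt}t,
\end{align*}
with convergence in $L^2$. In the second line, $K_{j,t}$ acts on each entry of
the Hessian. By \eqref{local}, $Au_t^j$ and $\nabla^2u_t^j$ vanish outside
$\{u_t^j>0\}$. It then follows from \eqref{supp}, \eqref{enlarge} and Fubini's
theorem that both integrands vanish a.e.\ outside $\Omega^j$, for every $t$. This
proves \eqref{two}.

(b) When $k\ge3$ and $q\ge2$, this follows from (a), since $\nabla^2A^{-1}$ is a
contraction on $L^2$. When $k\ge3$ and $q<2$, we can replace $q$ by $2$ in view
of \eqref{mono}, without changing $a$ or $b$. When $k\le2$, take
$E=\{|R_{k,q}f|>\lambda\}$. Proposition \ref{low} gives the bound for $\mu(E)$,
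and it shows that the integral is at most
$\int_0^\lambda2s\,\mu\{|R_{k,q}f|>s\}\,ds\ls\lambda\|f\|_1$. \hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{sec4}

The main step is the inequality
\begin{equation}\label{norm}
\mu\{|R_{k,q}f|>d^{\,b}\}\ls\int f\,\ell(f)^a\,d\mu,\qquad0\le f\in L^1\cap L^\infty .
\end{equation}
If $q\le2$, then $a=0$, and the bounds in Proposition \ref{bounded}~(b) do not
depend on $L$. We apply them with $\lambda=1$ and $L$ large, and \eqref{norm}
follows from Chebyshev's inequality.

Now let $q\ge3$. We write $f$ as a finite sum $\sum_{j\ge0}f_j$, where
\[
f_0=f\chi_{\{f\le e\}},\qquad f_j=f\chi_{\{2^{j-1}<\ln f\le2^j\}}\quad(j\ge1),
\]
and put $M_j=2^{ja}\|f_j\|_1$. Then $M=\sum_jM_j$ is controlled by the right-hand
side of \eqref{norm}. Adding weak type estimates for the $f_j$ would cause a
logarithmic loss. We avoid it by using both identities in \eqref{two}.

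The function $f_j$ satisfies \eqref{bdd} with $\lambda=2^{-ja}$ and
$L=(1+a)2^j$. With these parameters, we apply part (a) of Proposition
\ref{bounded} to the pair $(k,q)$, and part (b) to the pair $(k-2,q-2)$. The
exponents $a'$ and $b'$ of the latter pair satisfy
\[
a'=\Big(\frac q2-2\Big)^+\le a-\frac12,\qquad b'\le\frac{k-q}2=b .
\]
Let $\Phi_j$ be the tensor field from (a), and let $E_j$ be the union of the two
exceptional sets. Since $\Phi_j=R_{k-2,q-2}f_j$ outside $E_j$, we have
\[
\mu(E_j)\ls M_j,\qquad\|\Phi_j\|_2^2\ls d^{2b}M_j,\qquad
\int_{\R^n\setminus E_j}|\Phi_j|^2\,d\mu\ls2^{-j}d^{2b}M_j .
\]
Define $\Phi'=\sum_j\Phi_j\chi_{E_j}$ and
$\Phi''=\sum_j\Phi_j\chi_{\R^n\setminus E_j}$. By the Cauchy--Schwarz inequality,
\begin{align*}
\|\Phi'\|_1&\le\sum_j\mu(E_j)^{\frac12}\|\Phi_j\|_2\ls d^{\,b}M,\\
\|\Phi''\|_2&\ls d^{\,b}\sum_j(2^{-j}M_j)^{\frac12}\ls d^{\,b}M^{\frac12}.
\end{align*}
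The set $\bigcup_jE_j$ has measure at most $CM$, and outside it
\[
R_{k,q}f=\nabla^2A^{-1}\Phi'+\nabla^2A^{-1}\Phi'' .
\]
Each of these two terms exceeds $d^{\,b}/2$ in norm only on a set of measure at
most $CM$. For the first term this is Proposition \ref{low}, and for the second
it is Chebyshev's inequality. Thus \eqref{norm} is proved.

To pass to \eqref{mainineq}, let
$\Theta(s)=s\,\ell(s)^a\min\{\ell(s),d\}^b$. Split $0\le f\in L^1\cap L^\infty$ as
$f'+f''$, where $f'=f\chi_{\{\ell(f)\le d\}}$. The exponents of the pair $(k,k)$
are $a+b$ and $0$. So \eqref{mono} and \eqref{norm} give
\[
\mu\{|R_{k,q}f'|>1\}\le\mu\{|R_{k,k}f'|>1\}\ls\int f'\,\ell(f')^{a+b}\,d\mu
=\int\Theta(f')\,d\mu .
\]
Where $f''\ne0$, we have $\ell(d^{\,b}f'')\le\ell(f'')+b\ln d\ls\ell(f'')$.
Applying \eqref{norm} to $d^{\,b}f''$, we get
\[
\mu\{|R_{k,q}f''|>1\}\ls d^{\,b}\int f''\,\ell(f'')^a\,d\mu=\int\Theta(f'')\,d\mu .
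\]
Hence $\mu\{|R_{k,q}f|>2\}\ls\int\Theta(f)\,d\mu$. The function $\Theta$ is
increasing and $\Theta(2s)\ls\Theta(s)$. By scaling and splitting into four
nonnegative parts, \eqref{mainineq} follows for all complex-valued
$f\in L^1\cap L^\infty$.

Finally, suppose only that $\Theta(|f|)$ is integrable. By what we have proved,
$R_{k,q}(f\chi_{\{|f|\le N\}})$ is a Cauchy sequence in measure as $N\to\infty$.
Its limit is $R_{k,q}f$ if $f\in L^2$, and otherwise this limit is the definition
of $R_{k,q}f$. The inequality passes to the limit, and Theorem \ref{main} is
proved. \hfill$\Box$

\section{Proof of Theorem \ref{sharp}}\label{sec5}

The upper bound is contained in Theorem \ref{main}. For the lower bound, we make
two reductions. Note that $W$ is nondecreasing.

\begin{lem}\label{reduce}
(a) Let $X$ be a subspace of $\R^n$ containing $v$, and let $V'$ be a subspace of
$V\cap X$. Define $R'$ and $W'$ like $R_{k,q}$ and $W$, with $(X,V')$ in place of
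$(\R^n,V)$. Then $W'\le W$.

(b) Let $\|f\|_1=1$ and $N=\|f\|_\infty$. If $N\mu(S)\le e^{L/2}$, then
\[
\int_S|R_{k,q}f|\,d\mu\le2e^{-L/2}+\tfrac32\,L\,W(L).
\]
\end{lem}

\noindent{\bf Proof.}
(a) Let $\mu'$ be the weighted measure on $X$, and take
$f\in L^1(\mu')\cap L^\infty$. Let $\chi_r$ be the characteristic function of the
ball of radius $r$ in $X^\perp$. We project the tensor $R_{k,q}(f\otimes\chi_r)$
orthogonally onto $X^{\otimes q}\otimes(V')^{\otimes m}$. The resulting symbol is
bounded, and it tends a.e.\ to that of $R'$ when the frequency in $X^\perp$ tends
to $0$. By Plancherel's theorem and dominated convergence, the projection differs
from $(R'f)\otimes\chi_r$ by $o(\|\chi_r\|_2)$ in $L^2$, as $r\to\infty$. For
$\lambda'>\lambda$, it follows that
\[
\mu\{|R_{k,q}(f\otimes\chi_r)|>\lambda\}
\ge\|\chi_r\|_1\big(\mu'\{|R'f|>\lambda'\}-o(1)\big).
\]
Now let $r\to\infty$ and then $\lambda'\to\lambda$.

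(b) We integrate $\mu(S\cap\{|R_{k,q}f|>\lambda\})$ in $\lambda$. For
$\lambda<Ne^{-L}$ we bound this quantity by $\mu(S)$, for $\lambda>Ne^{L/2}$ by
$\|f\|_2^2/\lambda^2\le N/\lambda^2$, and in between by $W(L)/\lambda$.
\hfill$\Box$

\medskip

Consider first the case $v\ne0$. After a dilation, $v=e_1$. We work in
$X=\R e_1\oplus V'$, where $V'\subset V$ has dimension $\delta$, and write points
as $x=(x_1,x')$. If $m\ge1$, we require $\delta\ge1$. If $m=0$, we take
$\delta=0$; then $x'$ is absent, and $\delta^{m/2}$ and the factor $I'$ below
mean $1$. We claim that there are $\tau_0\ge1$ and $C_1$, depending only on $k$,
such that
\begin{equation}\label{claim}
W'(C_1\tau)\gtrsim\tau^{\frac q2-1}\,\delta^{\frac m2},\qquad
\tau\ge\max(\tau_0,\delta).
\end{equation}

Let
\[
p_t(x)=(4\pi t)^{-\frac{1+\delta}2}\,e^{-\frac{|x+2te_1|^2}{4t}}.
\]
Then $e^{-sA}p_t=p_{t+s}$, and $p_t\,d\mu'$ is the law of $2te_1+\sqrt{2t}\,Z$,
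where $Z=(Z_1,Z')$ is now a standard Gaussian vector in $X$. Our test function is
$f=p_\tau$, for which
\begin{equation}\label{Rp}
R'f=\frac1{\Gamma(k/2)}\int_\tau^\infty(t-\tau)^{\frac k2-1}\,
\nabla^q\nabla_{V'}^m\,p_t\,dt .
\end{equation}
Let $H_j(s)=(-1)^je^{s^2}(d/ds)^je^{-s^2}=2^js^j+\cdots$ be the Hermite
polynomials. Fix $K=K(k)\ge12$ such that $H_m(s)\ge s^m$ for
$s\ge\sqrt{K/32}$, and put
\[
S=\{x:\ 2\tau\le x_1\le8\tau,\ \ K\tau\le|x'|^2\le2K\delta\tau\}.
\]
The inner product of $\nabla^q\nabla_{V'}^mp_t(x)$ with the unit tensor
$(-1)^ke_1^{\otimes q}\otimes(x'/|x'|)^{\otimes m}$ equals
\[
(4t)^{-\frac k2}\,H_q\Big(\frac{x_1+2t}{2\sqrt t}\Big)\,
H_m\Big(\frac{|x'|}{2\sqrt t}\Big)\,p_t(x).
\]
Since $Z_1$ and $Z'$ are independent, \eqref{Rp} leads to
\begin{equation}\label{II}
\int_S|R'f|\,d\mu'\ge\frac{2^{-k}}{\Gamma(k/2)}\int_\tau^\infty
\Big(1-\frac\tau t\Big)^{\frac k2-1}I(t)\,I'(t)\,\frac{dt}t,
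\end{equation}
where
\begin{align*}
I(t)&=\E\big[H_q\big(2\sqrt t+Z_1/\sqrt2\big);\ 2\tau\le2t+\sqrt{2t}\,Z_1\le8\tau\big],\\
I'(t)&=\E\big[H_m\big(|Z'|/\sqrt2\big);\ K\tau\le2t|Z'|^2\le2K\delta\tau\big].
\end{align*}

In $I(t)$, the argument of $H_q$ is $(x_1+2t)/(2\sqrt t)$ with $x_1\ge2\tau$. It
is therefore at least $\sqrt{2x_1}\ge2\sqrt\tau$. If $\tau_0$ is large, it
follows that $I(t)\ge0$ for all $t$, and that $I(t)\gtrsim\tau^{q/2}$ for
$2\tau\le t\le3\tau$. For $t\ge8\tau$, the event in $I(t)$ forces
$Z_1\le-\sqrt{t/2}$, so that $I(t)\ls t^{q/2}e^{-t/4}$.

As for $I'$, we have $I'(t)\ge-C$ for all $t$, because $H_m$ is bounded below on
$[0,\infty)$. The choice of $K$ makes the integrand in $I'(t)$ at least
$(|Z'|/\sqrt2)^m$ when $t\le8\tau$. For $2\tau\le t\le3\tau$, the event in
$I'(t)$ contains the event
\[
\max(K/4,\,\delta/2)\le|Z'|^2\le K\delta/3 .
\]
The probability of the latter is positive for each $\delta\ge1$ and tends to $1$
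as $\delta\to\infty$. So $I'(t)\gtrsim\delta^{m/2}$ for these $t$.

Thus the interval $[2\tau,3\tau]$ contributes at least
$c(k)\tau^{q/2}\delta^{m/2}$ to \eqref{II}, and the rest of $[\tau,8\tau]$
contributes a nonnegative amount. The contribution from $t>8\tau$ is at least
$-Ce^{-\tau}$. For large $\tau_0$, we conclude that
\[
\int_S|R'f|\,d\mu'\gtrsim\tau^{\frac q2}\,\delta^{\frac m2}.
\]
The unit ball of $\R^\delta$ has volume at most $(2\pi e/\delta)^{\delta/2}$, and
$\delta\le\tau$. Hence
\[
\|f\|_\infty\,\mu'(S)\le e^{16\tau}(eK)^{\delta/2}\le e^{C_1\tau/2}
\]
for a suitable $C_1$. Lemma \ref{reduce}~(b), applied in $X$, now gives
\eqref{claim}, after a further increase of $\tau_0$.

Let $L\ge C_1\tau_0$. If $m\ge1$, choose
$\delta=\min(d,\lfloor L/C_1\rfloor)\sim\min(L,d)$. When $q\ge2$, we use
\eqref{claim} with $\tau=L/C_1$. When $q<2$, we have $m\ge1$, and we take
$\tau=\max(\tau_0,\delta)$, so that $\tau\sim\delta$ and $C_1\tau\le L$. In both
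cases, Lemma \ref{reduce}~(a) gives $W(L)\gtrsim L^a\min(L,d)^b$.

There remains the case $v=0$, $V=\R^n$, $q=0$. Here we take $X=V'=\R^\delta$ and
repeat the computation without the variable $x_1$, with $\tau=1$, $m=k$ and
$p_t(x')=(4\pi t)^{-\delta/2}e^{-|x'|^2/(4t)}$. Then \eqref{II} holds with $I=1$.
For $\delta\ge3$, one has $\E|Z'|^{-2}=1/(\delta-2)$, and so
\[
I'(t)\ge-C\,\P\{t|Z'|^2\le K\delta\}\ge-C/t .
\]
The contribution from $t>8$ is therefore at least $-C$, and
$\int_S|R'f|\,dx'\gtrsim\delta^{k/2}$ for $\delta\ge\delta_0$, where
$\delta_0=\delta_0(k)$ is a large integer. Since
$\|f\|_\infty\,\mu'(S)\le(eK)^{\delta/2}$, Lemma \ref{reduce}~(b) shows that
$W'(C_1\delta)\gtrsim\delta^{k/2-1}$ for these $\delta$. If $n\ge\delta_0$ and
$L\ge C_1\delta_0$, we choose $\delta=\min(n,\lfloor L/C_1\rfloor)$. If
$n<\delta_0$, we need only $W(L)\gtrsim1$ for $L\ge L_0(k)$. This follows from
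Lemma \ref{reduce}~(a) with $X=\R$, because $R'\ne0$. Theorem \ref{sharp} is
proved. \hfill$\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{cor}.}
For (a), let $V$ be spanned by those $e_j$, $j\ge2$, for which $\partial_j$
occurs in $D$. The functions $\partial^\alpha A^{-k/2}f$ with $c_\alpha\ne0$ are
distinct entries of $R_{k,q}f$. Hence $|R_Df|\le|R_{k,q}f|$, and Theorem
\ref{main} applies. For $D=\partial^\alpha$, one has $\dim V\le k$. Part (b) is
the case $q=k$ of Theorem \ref{main}. In (c), we have $v=0$ and take $q=0$. For a
product, let $V$ be spanned by the directions that occur in it, so that $d\le k$.
For the full tensor, let $V=\R^n$ and use Theorem \ref{main}, together with
Theorem \ref{sharp} for $L\ge\max(n,L_0)$. \hfill$\Box$

\end{document}
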